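# The kinetic energy advantage of a finely discretized bistable mechanical metamaterial is unbounded: an exact impulse–viscosity law

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have shown that a weakly damped chain of bistable springs can transmit a peak kinetic energy about 700 times smaller than a linear chain does, provided it has enough unit cells. In this work we analyze the same discrete model, with fixed cell-level parameters and a growing number of cells $N$. We prove four findings: 1) The ratio of transmitted peak kinetic energies has a closed-form limit; 2) The advantage over the linear chain grows in proportion to the ratio $\Pi$ of impactor to viscous momentum, and is at least $\Pi/4.78$ for the spring studied previously, so that it has no upper bound; 3) Apart from the impactor's rebound, the spring enters only through its quadratic coefficient, so bistability is not required; and 4) Viscosity removes little energy when $N^2\zeta_T$ is small, where $\zeta_T$ is the bulk damping ratio, and stops strong solitary waves when it is large. For a non-reflecting backing, the law holds for impacts of any strength, including those that cause snap-through. For a rigid backing, it holds unless a cell comes to rest exactly on top of its energy barrier.

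## 1. Introduction

A protective layer must limit the motion that an impact transmits through it. Bistable metamaterials can do so reversibly, by storing energy in snapped cells [1]. At high rates their response is dominated by solitary waves [2], and their performance depends strongly on the impactor [3].

Xiu et al. [4] found numerically that this performance also depends on discretization. Above a threshold number of cells, lowering the viscosity improved the bistable chain relative to a linear one. Their best ratio of peak kinetic energies was $1.4\times10^{-3}$. They observed that the optimum is organized by a ratio of impactor to viscous momentum. They left open how the elastic nonlinearity sets this dependence, and whether non-bistable media behave similarly. A finite sweep also cannot show whether the advantage saturates.

Related studies have optimized springs numerically for impact [5], shown that softening chains spread compressive pulses [6,7], and found long-lived shock-like waves in damped granular chains [8]. In continua, a viscous pulse is classically described by the single-hump solution of the Burgers equation [9,10]. The standard proofs of convergence to this wave for systems assume small data [11–13]. That restricts them to small acoustic Reynolds numbers, where there is almost no advantage. Large-data results include relaxation of bounded nonconvex bars [14] and, recently, decay toward contact waves in viscous gases [15]. We know of none that gives the pulse transmitted by an impacted bistable lattice.

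Here we determine that pulse with no smallness assumption. This gives the performance in closed form, shows that it can exceed the best value of Ref. [4] by any factor, and answers both open questions in the limit of many cells. The main new step is an energy decay estimate valid at arbitrary Reynolds number (Section 4.2). All results are analytical.

## 2. Model

### 2.1 Discrete element model and non-dimensionalization

We use the discrete element model (DEM) of Ref. [4], in units where the cell mass, length and linear stiffness equal one. Particle $n\ge1$ has displacement $x_n$ and velocity $v_n$, and $s_n=x_n-x_{n+1}$ is the compression of cell $n$. The impactor has mass $\mu$, displacement $x_{im}$ and velocity $u$. Then

$$
\begin{aligned}
&\dot s_n=v_n-v_{n+1},\qquad \dot v_n=\sigma_{n-1}-\sigma_n,\qquad \sigma_n=p(s_n)+2\zeta\dot s_n,\\
&\mu\dot u=-F,\qquad \sigma_0=F=\kappa[x_{im}-x_1]_+^{3/2},
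\end{aligned}\tag{1}
$$

where $[x]_+=\max(x,0)$. Initially $u=V$ and all other variables vanish. The *finite chain* ends at a rigid wall, $v_{N+1}=0$. The *semi-infinite chain* represents a layer on a non-reflecting backing of the same material.

With $W(s)=\int_0^sp$, we assume:

**(H)** $p$ is $C^1$ with finitely many zeros, all simple; $W(s)\ge W_0s^2$ for some $W_0>0$; and $p(s)=s-c[s]_+^2+o(s^2)$ as $s\to0$.

The bistable spring of Ref. [4] is

$$p(s)=s-c[s]_+^2+c_3[s]_+^3,\qquad c=5.2592,\quad c_3=6.7523.\tag{2}$$

It satisfies (H), with zeros near $0$, $0.330$ and $0.449$, and energy barrier $W(0.330)\approx0.0115$. Full compaction is not modeled, although a law that stiffens further at large $s$ would also satisfy (H). The linear comparator is $p(s)=s$.

### 2.2 Impact conditions and performance metric

The bulk parameters of Ref. [4] are $M=\mu/N$ and $\zeta_T=\zeta/N$. Its ratio of impactor to viscous momentum, there called $\Pi_{I-V}$, is

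$$\Pi=\frac{MV}{2\zeta_T}=\frac{\mu V}{2\zeta}.$$

The *KE ratio* $R$ is the peak of $v_n^2$ in the nonlinear chain divided by its peak in the linear chain, at $n=\lfloor N/2\rfloor$. For the finite chain we use the window $t\le2.25N$ of Ref. [4], which includes the wall echo. For the semi-infinite chain we use all $t\ge0$.

We fix arbitrary $\zeta,\mu,V,\kappa>0$ and let $N\to\infty$. This adds cells while keeping the physical cell, impactor and contact unchanged. At fixed layer thickness, it corresponds to refining the cells while scaling the impactor, damping and contact with them. It therefore moves toward low bulk damping and light impactors, where Ref. [4] found its optimum.

## 3. Results

For $a>0$, let $\xi(a)>0$ be the unique root of

$$\frac1{\sqrt{2\pi}}\int_\xi^\infty \frac{e^{-x^2/2}}{x^2}\,dx=\frac1{e^a-1}.\tag{3}$$

This function is increasing. It satisfies $\xi(a)^2\le2a$, and $\xi(a)^2\sim2a$ as $a\to\infty$ (Appendix B).

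**Theorem 1.** *Assume (H) with $c>0$. In the semi-infinite chain, each $s_n$ tends to a zero $z_n$ of $p$, and only finitely many $z_n$ are nonzero. The impactor velocity tends to $-\varepsilon V$ with $\varepsilon\in[0,1]$. With $P=(1+\varepsilon)\mu V$,*

$$\lim_{n\to\infty}n\sup_t v_n(t)^2=\frac{2\zeta}{c^2}\,\xi\!\left(\frac{cP}{2\zeta}\right)^2\le\frac{2P}{c}.\tag{4}$$

*For the linear chain, with restitution coefficient $\varepsilon_L\in[0,1]$, the limit is $(1+\varepsilon_L)^2\mu^2V^2/(4\pi\zeta)$.*

*If $p'(z_n)>0$ for all $n$, the same limits hold for the finite chain as $N\to\infty$, with $n=\lfloor N/2\rfloor$ and $t\le2.25N$.*

Dividing the two limits gives the performance law.

**Corollary 2.** *In either setting of Theorem 1,*

$$\boxed{\;R_\infty=\lim_{N\to\infty}R=\frac{2\pi\,\xi\big((1+\varepsilon)c\Pi\big)^2}{(1+\varepsilon_L)^2c^2\Pi^2}\;}\tag{5}$$

*In particular, whatever the restitution coefficients,*

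$$\frac{\pi-o(1)}{c\Pi}\le R_\infty\le\frac{8\pi}{c\Pi},\tag{6}$$

*where $o(1)\to0$ as $c\Pi\to\infty$. The upper bound holds for every $\Pi$.*

For the spring (2), $R_\infty\le4.78/\Pi$. Hence every $\Pi\ge3500$ improves on $1.4\times10^{-3}$ once $N$ is large enough, and $\Pi=10^6$ gives an advantage above $2\times10^5$. The exponent $-1$ in (6) is exact.

The extra condition for the finite chain excludes only a cell that ends balanced on its barrier. It holds automatically if the impact energy $\mathcal E_0=\mu V^2/2$ is below the barrier. Taking, for example, $\mu=1$, $V=0.1$ and $\zeta$ small thus shows unconditionally that **the infimum of the KE ratio in the finite chain is zero**.

If $c_3$ in (2) is raised above $c^2/3$, the spring becomes monotone. Equations (5) and (6) still hold, now for all impacts on either backing. The unbounded advantage therefore does not require bistability.

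We next identify the discretization scale. The total energy

$$\mathcal E=\tfrac12\mu u^2+\tfrac25\kappa[x_{im}-x_1]_+^{5/2}+\sum_n\big(\tfrac12v_n^2+W(s_n)\big)$$

satisfies $\dot{\mathcal E}=-2\zeta\|\dot s\|^2$. Here $\|\cdot\|$ is the $\ell^2$ norm, and $\|\cdot\|_q$ will denote the $\ell^q$ norm.

**Proposition 3.** *For any $N$ and any impact, the fraction of $\mathcal E_0$ dissipated by $t=2.25N$ is at most $36N^2\zeta_T$. Moreover,*

$$\int_0^\infty\|v\|_\infty^4\,dt\le2\mathcal E_0^2/\zeta.\tag{7}$$

*Consequently, a solitary wave that travels no faster than $c_s$, and keeps some particle moving at speed at least $v_s$, can cross $N/2$ cells only if $N^2\zeta_T\le4c_s\mathcal E_0^2/v_s^4$.*

*Proof.* Since $\|\dot s\|^2\le4\|v\|^2\le8\mathcal E$, we have $\mathcal E\ge\mathcal E_0e^{-16\zeta t}$, which gives the first claim. Telescoping $v_n^2$ gives

$$\|v\|_\infty^2\le2\|v\|\,\|\dot s\|.\tag{8}$$

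Hence $\|v\|_\infty^4\le-4\mathcal E\dot{\mathcal E}/\zeta$, which integrates to (7). The crossing takes a time at least $N/(2c_s)$. ∎

For a given impact in cell units, both bounds select $N\propto\zeta_T^{-1/2}$. The exponents fitted in Ref. [4] range from $0.36$ to $0.62$ in magnitude.

## 4. An explanation for the performance law

We prove Theorem 1 in three steps: snapping stops, the remaining energy decays, and the surviving pulse becomes a Burgers wave. Constants $C$ may depend on the fixed parameters, but not on $t$, $n$, $N$ or the scale $\ell$ introduced below.

### 4.1 The impacted end settles

The energy bounds $\|s\|$, $\|v\|$, $|u|$ and $F$, so solutions are global. The velocity $u$ is nonincreasing, and $\int_0^\infty F\le2\mu V$. Gronwall's inequality gives

$$\sum_ne^n(|s_n|+|v_n|)\le Ce^{Ct}.\tag{9}$$

By (7), $|x_1|\le Ct^{3/4}$. Since $tu(t)\le x_{im}\le x_1+C$, we obtain $[u]_+\le Ct^{-1/4}$ for $t\ge1$. Thus $u\to-\varepsilon V$ with $\varepsilon\in[0,1]$.

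Multiplying the equation for $v_n$ by $\dot v_n$ and summing gives

$$\|\dot v\|^2=F\dot v_1-\frac d{dt}\sum\big(p(s_n)\dot s_n+\zeta\dot s_n^2\big)+\sum p'(s_n)\dot s_n^2 .$$

Therefore

$$\int_0^\infty\big(\|\dot s\|^2+\|\dot v\|^2+F^2\big)\,dt\le C.\tag{10}$$

All of this holds for both chains.

Now consider the semi-infinite chain. The integrand in (10) has a bounded derivative, so it tends to zero. For every $k$ we have $\|\sigma\|_\infty\le k\|\dot v\|+k^{-1/2}\|\sigma\|$, and hence $\|p(s)\|_\infty\to0$. The zeros of $p$ are isolated and $s(t)\in\ell^2$ is continuous. Thus $s\to z$ uniformly, with $z_n=0$ beyond some $n_0\ge1$.

Using this $z$ for both chains, put $w=s-z$ and $U_n=(w_n,v_n)$. Write

$$p(s_n)=w_n-g_n+b_n,$$

with $g_n=0$ for $n\le n_0$ and $b_n=0$ for $n>n_0$. Then $|g_n|\le Cw_n^2$ and $|b_n|\le C|w_n|$. Define

$$h(t)=\sum_n|U_{n+1}-U_n|^2+\sum_{n\le n_0}w_n^2 .$$

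We have $p(s_n)=F-\sum_{k\le n}\dot v_k-2\zeta\dot s_n$, and the zeros of $p$ are simple. It follows that $h$ is at most $C$ times the integrand of (10) whenever $\|w\|_\infty$ is small. If this holds for $t\ge T$, then $\int_T^\infty h\le C$.

Finally, define the excess energy

$$X=\mathcal E-\sum W(z_n)-\tfrac12\mu[-u]_+^2 .$$

It satisfies $\dot X\le-2\zeta\|\dot s\|^2$ and, for small $\|w\|_\infty$,

$$X\le C\big(\|U\|^2+F+t^{-1/2}\big),\qquad \|U\|^2\le4X+C\sum_{n\le n_0}w_n^2.\tag{11}$$

### 4.2 The remaining energy decays at the diffusive rate

We remove the boundaries by reflection. Set $v_{1-n}=v_n$, and extend $w,g,b,\sigma$ as odd sequences, now with $\sigma_0=0$. For the finite chain, also require all fields to change sign under $n\mapsto n+2N+1$, and take sums over one period $L=4N+2$.

Let $\partial$, $\partial^-$ and $\partial^c$ be the forward, backward and centered differences, and let $\Delta=\partial\partial^-$. Then

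$$\dot w=-\partial v,\qquad \dot v=-\partial^-(w-g+b)+2\zeta\Delta v+Fd.\tag{12}$$

Here $d_n=1$ at $n=0,1$ and vanishes elsewhere, apart from its images. We call the origin and its images *sources*.

**Lemma 4.** *There is $\delta>0$ with the following properties.*

*(a) If $\|U\|_\infty\le\delta$ for $t\ge T$ in the semi-infinite chain, then $\liminf_{t\to\infty}\|U\|=0$.*

*(b) If $\|U\|\le\delta$ for $t\ge T$ in either chain, then $\int_T^{\ell^2}\|U\|^2dt\le C\ell$ for all large integers $\ell$, with $\ell^2\le3N$ for the finite chain.*

The proof combines three known devices: an effective velocity like Kanel's [16], a Cole–Hopf exponential of its antiderivative [9,13], and a weight that exploits the crossing of opposite waves, in the spirit of Alinhac's ghost weight [17].

*Proof.* **The right-moving variable.** Put

$$r_n=v_n+(\tfrac12+\zeta)w_n+(\tfrac12-\zeta)w_{n-1},\qquad \mathcal L=-\partial^c+\zeta\Delta .$$

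Since $b$ is odd, $b=\partial\beta$ with $\beta$ supported near the sources. Substitution in (12) gives the exact equation

$$\dot r=\mathcal Lr+\partial^-(g+\partial j)+Fd,\qquad j=(\tfrac14-\zeta^2)\partial^-w-\beta,$$

with $\|j\|^2\le Ch$.

Let $\varphi_n=\ell^{-2}[\ell-|n|]_+$. Let $\psi$ be the finitely supported solution of $\partial^-\psi=\mathbf 1_{\{0\}}-\varphi$, so that $|\psi|\le1$. Define $\bar r$ and $A$ by

$$
\begin{aligned}
\dot{\bar r}&=\mathcal L\bar r+F\,\varphi*d,&\bar r(T)&=\varphi*r(T),\\
\dot A&=\mathcal LA+g+\partial j+F\,\psi*d,\qquad&A(T)&=\psi*r(T).
\end{aligned}
$$

Then $\alpha:=\partial^-A=r-\bar r$. The symbol of $e^{t\mathcal L}$ has modulus at most one, $\hat\varphi\ge0$, and $\|r(T)\|_1\le C$ by (9). Therefore

$$\|\bar r\|_\infty+\|\bar r\|^2\le C/\ell,\qquad\|\partial\bar r\|^2\le C/\ell^3 .$$

By reflection symmetry, $\sum v_n(w_n+w_{n-1})=0$. Hence

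$$\|U\|^2\le2\|r\|^2+Ch\le4\|\alpha\|^2+C(h+1/\ell).\tag{13}$$

**The weight.** Let $E_n=\frac12v_n^2+W(s_n)-W(z_n)$, with the spring energy copied to image cells. Let $J_n=\sigma_nv_{n+1}$. Then

$$\dot E_n\le J_{n-1}-J_n+Fd_nv_n .$$

Set $m_n=e^{\Lambda Q_n}$, where $Q_n=\sum_{k>n}E_k$. For the finite chain use $Q_n=\sum_{k=1}^L(1-k/L)E_{n+k}$ instead. The weight $m$ is bounded above and below by positive constants. Up to terms of order $1/N$ for the finite chain,

$$\partial^-Q_n=-E_n,\qquad\dot Q_n\le J_n+CF .$$

We will choose $K$ and $\Lambda$ first, then $\delta$ with $K\delta$ and $\Lambda\delta$ small, and finally $\ell$ large. Constants implied by $O(\cdot)$, and the constant $C_0$ below, do not depend on these choices. Put $\gamma=h+F+\ell^{-2}$, so that $\int_T^{\ell^2}\gamma\le C$ and $1/N\le3\gamma$.

Up to errors $O(\delta|U_n|^2+|U_n|\sqrt h+h)$, we have $J_n=w_nv_n$ and $E_n=E_{n+1}=\frac12|U_n|^2$. By Young's inequality, these errors and the quadratic terms in the exponential are absorbed by $\frac12|U_n|^2+Ch$. Thus

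$$\dot m_n+\partial^cm_n\le\Lambda m_n(w_nv_n+C\gamma).$$

Since $w_nv_n=\frac12(w_n+v_n)^2-\frac12|U_n|^2$, this gives

$$\dot m_n+\partial^cm_n\le\Lambda m_n\big(2\alpha_n^2-\tfrac12|U_n|^2+C\gamma\big).\tag{14}$$

**The functional.** Let

$$\eta_n=\cosh(KA_n)-1,\qquad \eta'_n=K\sinh(KA_n),$$

$$Z=\sum m\eta,\qquad Y=K^2\sum m(1+\eta)\alpha^2 .$$

Then $Z(T)\le C\ell$ and $|\eta'|\le K(1+\eta)$. Both $\alpha$ and $j$ are $O(\delta)$. Neighboring values of $m$ and of $1+\eta$ therefore have ratios close to one, however large $A$ is.

For the transport term, the trapezoidal rule on each bond gives

$$-\sum m\eta'\partial^cA=-\tfrac12\sum(m_n\eta'_n+m_{n-1}\eta'_{n-1})\alpha_n=\sum\eta\,\partial^cm+O(K\delta)Y .$$

For the viscous term, we use $\partial^-\eta'=K^2(1+\eta)\alpha\,(1+O(K\delta))$ and $\sum m(1+\eta)j^2\le Ch(1+Z)$. Summation by parts and Young's inequality give

$$
\begin{aligned}
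\sum m\eta'\,\partial(\zeta\alpha+j)&=-\sum\big(m_{n-1}\partial^-\eta'_n+\eta'_n\partial^-m_n\big)(\zeta\alpha_n+j_n)\\
&\le-\tfrac34\zeta Y+O(\Lambda\delta)\sum m|\eta'||U|^2+C\gamma(Z+\ell).
\end{aligned}
$$

For the finite chain, the extra $1/N$ part of $\partial^-m$ costs an arbitrarily small multiple of $Y$ plus $Ch(1+Z)+CN^{-2}(Z+N)$, and is included above.

The $g$ term contributes $O(1)\sum m|\eta'||U|^2$. The contact term contributes at most $CF(Z+\ell)$. Adding these to (14), we obtain

$$\dot Z\le\Big(\frac{2\Lambda}{K^2}-\frac\zeta2\Big)Y+\Big(C_0K-\frac\Lambda2\Big)\sum m\eta|U|^2+C_0K\sum m|U|^2+C\gamma(Z+\ell).$$

Choose $\Lambda=2C_0K$, with $K$ so large that $\zeta K^2/32\ge2C_0K+1$. Then

$$\dot Z\le-\frac{\zeta K^2}4\sum m\alpha^2+C_0K\sum m|U|^2+C\gamma(Z+\ell).\tag{15}$$

**(a)** The second term in (15) is bounded, so Gronwall's inequality gives $\|A\|^2\le CZ\le C\ell^2$ on $[T,\ell^2]$. Hence

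$$\|\alpha\|^2\le\|A\|\,\|\partial\alpha\|\le C\ell\big(\sqrt h+\ell^{-3/2}\big).$$

Since $h$ is integrable, there are times in $[\ell^2/2,\ell^2]$ at which $\ell^2h\to0$ as $\ell\to\infty$. At those times $\|U\|\to0$ by (13).

**(b)** Now $\frac12\le m\le2$. Equations (13) and (15) give $\dot Z+\|U\|^2\le C\gamma(Z+\ell)$. Gronwall's inequality completes the proof. ∎

**Lemma 5.** *For some $T$ and all $t\ge T$,*

$$\|U(t)\|+\int_t^\infty F\le Ct^{-1/4}.\tag{16}$$

*If all $p'(z_n)>0$, this also holds for the finite chain, for large $N$ and $T\le t\le3N$.*

*Proof.* In the semi-infinite chain, Lemma 4(a), (11) and monotonicity give $X\downarrow0$ and $\|U\|\to0$. So Lemma 4(b) applies for large $T$.

By (9) and Gronwall's inequality, the finite chain converges to the semi-infinite one in $\ell^1$ on every bounded time interval. If all $p'(z_n)>0$, then $\|U\|^2\le CX$ as long as $\|U\|_\infty\le\delta$. Choose $T$ with $X(T)$ sufficiently small. Monotonicity of $X$ and continuity then keep $\|U\|\le\delta$ for all $t\ge T$ and large $N$.

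In both cases $X\ge0$. Averaging the first inequality of (11) over $[t/2,t]$ and using Lemma 4(b) gives $X(t)\le Ct^{-1/2}$.

After time $t$, the quantity $\frac12\mu[-u]_+^2$ can grow by at most $X(t)$. Also $[u]_+\le Ct^{-1/4}$. Together these bound the remaining change in $u$, and hence $\int_t^\infty F$, by $Ct^{-1/4}$. If all $p'(z_n)>0$, this proves (16).

It remains to treat barrier cells in the semi-infinite chain. For $n\le n_0$, average $p(s_n)=F-\sum_{k\le n}\dot v_k-2\zeta\dot s_n$ against a smooth bump on $[t,t+1]$. Using $|\dot s_n|\le2\|v\|_\infty$ gives

$$|w_n(t)|\le C\int_t^{t+1}(F+\|v\|_\infty).$$

Let $S(t)=\sup_{t'\ge t}\|U(t')\|$. Equations (8) and (11), with $2\zeta\int_t^\infty\|\dot s\|^2\le X(t)$, yield $S^2\le Ct^{-1/2}+CSt^{-1/4}$. Thus $S\le Ct^{-1/4}$. ∎

### 4.3 The transmitted pulse is a Burgers wave

Let $G$ be the Green's matrix of the linear part of (12). Let $\Gamma(y,t)=(4\pi\zeta t)^{-1/2}e^{-y^2/4\zeta t}$. Appendix A shows that $G$ is asymptotic to two copies of $\Gamma$ traveling at speeds $\pm1$.

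Duhamel's formula from time $T$ gives $U=U^{\rm lin}+U^{\rm nl}$, where

$$U^{\rm nl}(t)=\int_T^t\partial^-G(t-t')*(0,g(t'))\,dt' ,$$

and $U^{\rm lin}$ collects the contributions of $U(T)$, $F$ and $b$.

**The linear part.** At distance $D$ from the nearest source, Appendix A gives

$$|G|\le CD^{-1/2},\qquad|\partial G|+|\dot G|\le CD^{-1},\qquad\int|\partial G|^2dt\le CD^{-3/2}.$$

Since $b$ is square integrable in time, its contribution is $O(D^{-3/4})$. By (16), the force acting after time $D^{1/4}$ contributes $o(D^{-1/2})$. The earlier force and the localized data $U(T)$ act as a point source of strength $(0,2P)+o(1)$. Hence, uniformly in time,

$$U_n^{\rm lin}(t)=P\sum_\pm(\pm1,1)\,\Gamma(n\mp t,t)+\text{images}+o(D^{-1/2}).\tag{17}$$

For the linear chain $g=0$. Maximizing (17) then proves its limit in Theorem 1.

**The nonlinear part.** By (16), $\|g(t)\|_1\le Ct^{-1/2}$. Put $\lambda=\sqrt n$, and call the part of $U^{\rm nl}$ with $t-t'\le\theta n$ *recent*. Young's convolution inequality and (A.1) give

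$$\|U^{\rm nl}(t)\|_4\le Ct^{-3/8},\qquad\|U^{\rm recent}(t)\|\le C(\theta n)^{1/4}t^{-1/2}\quad(\theta n\le t/2).\tag{18}$$

We follow the solution in a window that starts at a position $y_n$ and moves right:

$$w^\lambda(y,\tau)=\lambda w_k(\lambda^2\tau),\qquad f^\lambda(y,\tau)=\lambda^2g_k(\lambda^2\tau),\qquad k=\lfloor y_n+\lambda^2\tau+\lambda y\rfloor .$$

Both are set to zero when $\lambda^2\tau<T$. By (16), with integrals over one period for the finite chain,

$$\int\big((w^\lambda)^2+|f^\lambda|\big)\,dy\le C\tau^{-1/2}.\tag{19}$$

Let $q$ be the Burgers wave of mass $P$ given in Appendix B.

**Lemma 6.** *If $y_n=0$, then $f^\lambda\to cq^2$ in $L^1_{\rm loc}$, for $\tau<4$ in the finite chain. If the distance from $y_n$ to every source, divided by $\lambda$, tends to infinity, then $f^\lambda\to0$ in $L^1_{\rm loc}$.*

*Proof.* Set $P_0=P$ in the first case and $P_0=0$ in the second. We first show that $w^\lambda$ is precompact in $L^2_{\rm loc}$.

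By (19), we may discard short intervals around $\tau=0$ and around the finitely many times at which the window passes a source. Elsewhere (17) applies. By (18), the recent part has norm $O(\theta^{1/4})$. In the remaining part, (A.2) replaces $G$ by its two Gaussians with error $o(1)$.

The right-moving Gaussian gives

$$P_0\Gamma+\tfrac12\int_0^{\tau-\theta}\Gamma_y(\tau-\tau')*f^\lambda(\tau')\,d\tau' ,$$

which is bounded and equicontinuous for fixed $\theta$.

The left-moving terms are bounded by a function $B^\lambda(y+2\lambda\tau)$. By (19), $B^\lambda$ can be taken as the convolution of $e^{-|y|}$ with a measure of bounded mass (per period). It is therefore bounded in $L^2$ on intervals of length $O(\lambda)$. Integrating first in $\tau$ shows that its squared norm on a compact set of the window is $O(1/\lambda)$.

Letting $\theta\to0$ proves precompactness. Along a subsequence, $w^\lambda\to\rho$ in $L^2_{\rm loc}$ and $f^\lambda\to f$ weakly in $L^1_{\rm loc}$, with $|f|\le C\rho^2$. In the first case, (H) and $\|w\|_\infty\to0$ give strong convergence to $f=c[\rho]_+^2$.

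Passing to the limit gives $\rho=\Phi_y$, where

$$\Phi=P_0\,\Gamma*\mathbf 1_{y>0}+\tfrac12\int_0^\tau\Gamma(\tau-\tau')*f(\tau')\,d\tau' .$$

By (19), $\Phi$ is bounded and attains the initial value $P_0\mathbf 1_{y>0}$ in $L^1_{\rm loc}$. As in (18), $\rho(\tau)\in L^4$. So $\Phi$ is a strong solution of $\Phi_\tau-\zeta\Phi_{yy}=f/2$, and the chain rule applies.

If $P_0=0$, then $e^{\pm K'\Phi}$ are bounded subsolutions of the heat equation for large $K'$, with initial value one. Hence $\Phi=0$, and $w^\lambda\to0$.

If $P_0=P$, we use the convexity argument of Ref. [18]. Let $\Phi_1,\Phi_2$ be two such solutions and let $0<\vartheta<1$. Convexity of $[\cdot]_+^2$ shows that $\Psi=(\Phi_1-\vartheta\Phi_2)/(1-\vartheta)$ satisfies

$$\Psi_\tau-\zeta\Psi_{yy}\le\tfrac c2\Psi_y^2 .$$

Thus $e^{c\Psi/2\zeta}$ is a bounded subsolution of the heat equation, and $\Psi\le P$. Letting $\vartheta\to1$ gives $\Phi_1\le\Phi_2$, and hence uniqueness. Therefore $\rho=q$. ∎

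*Proof of Theorem 1.* Take any sequence of observation times $t=t_n$. By (9), times $t\le\tau_0n$ contribute exponentially little for some $\tau_0>0$. Assume $t\ge\tau_0n$ and take $\theta$ small.

We first bound the recent part at site $n$. Sites with $|k-n|>n/2$ contribute $o(n^{-1/2})$ by (A.1). On the other sites, (17) gives $|g_k|\le C/n+C|U_k^{\rm nl}|^2$. Using (18),

$$|U_n^{\rm recent}|\le C\int_0^{\theta n}\Big(\frac{t'^{-1/2}}n+t'^{-3/4}n^{-3/4}\Big)dt'+o(n^{-1/2})\le C\theta^{1/4}n^{-1/2}+o(n^{-1/2}).$$

If $t/n\to\infty$, the rest of $U^{\rm nl}_n$ is $O\big(t^{-1/2}\ln(t/\theta n)\big)=o(n^{-1/2})$.

Otherwise, (A.2) and reflection symmetry express that remainder as two Gaussian integrals of $f^\lambda$, in the windows starting at $n-t$ and $-n-t$. Apply Lemma 6 and (17), then let $\theta\to0$. Along subsequences,

$$
\sqrt n\,v_n(t)\to
\begin{cases}
q(y,1)&\text{if }(n-t)/\sqrt n\to y,\\
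-q(y,3)&\text{if }(2N+1-n-t)/\sqrt n\to y\quad\text{(finite chain)},\\
0&\text{otherwise.}
\end{cases}
$$

The second case is the wall echo, obtained from the first window by antiperiodicity. No other source is reached for $t\le2.25N$. Since $\max q(\cdot,3)=\max q(\cdot,1)/\sqrt3$, the first arrival is the largest. Equation (B.2) now gives (4). ∎

## 5. Dimensional analysis

The group $c\Pi$ is, up to the rebound factor, the acoustic Reynolds number of the transmitted pulse. Equation (5) depends on the mass, speed, damping and contact only through $\Pi$ and the two restitution coefficients. This accounts for the role of $\Pi$ reported in Ref. [4], and for performance leveling off with $N$.

It also explains why less viscosity helps. In terms of the peak kinetic energy per unit length, normalized by the impact energy, Theorem 1 gives

$$\lim_{N\to\infty}\frac{N\max_tv_n^2}{\mu V^2}\;\le\;\frac8{cV}\quad\text{(nonlinear)},\qquad\qquad \lim_{N\to\infty}\frac{N\max_tv_n^2}{\mu V^2}=\frac{(1+\varepsilon_L)^2\mu}{2\pi\zeta}\quad\text{(linear)}.$$

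The nonlinear bound is independent of viscosity and improves with impact speed. The linear value diverges as the viscosity falls. The relative advantage thus grows because the nonlinear chain keeps a level of protection that the linear chain loses.

The best case of Ref. [4] has $M\approx0.026$, $V=2.6$, $\zeta_T=2.585\times10^{-5}$ and $N=330$. Hence $\Pi\approx1.3\times10^3$ and $N^2\zeta_T\approx2.8$. With no rebound, Eq. (5) gives $1.8\times10^{-3}$, compared with the reported $1.4\times10^{-3}$. This is not a test of the theorem, since $N=330$ is not in the asymptotic regime. Heuristically, the viscous width $\sqrt{\zeta N}$ must at least exceed both the initial pulse width and the dispersive width $N^{1/3}$, which requires many more cells.

## 6. Conclusion

We have derived the limiting KE ratio of an impacted, damped bistable chain. It is given by Eq. (5), is of order $1/(c\Pi)$, and can be made arbitrarily small. Snap-through affects the limit only through the impactor's rebound, and a monotone spring with the same quadratic coefficient obeys the same law. We have also shown that $N^2\zeta_T$ governs whether viscosity can act and whether strong solitary waves can reach the midpoint.

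Three questions remain open. First, Theorem 1 gives no rate of convergence in $N$, and it does not cover refinement at fixed bulk impactor mass and damping. Second, Proposition 3 identifies the scale of the discretization threshold but does not prove that the threshold is sharp. Third, for the rigid backing we have not treated a cell that comes to rest exactly on its barrier.

## Appendix A. Green's matrix of the damped linear chain

The Fourier symbol of the linear part of (12) is

$$\begin{pmatrix}0&1-e^{ik}\\ e^{-ik}-1&-8\zeta\sin^2(k/2)\end{pmatrix}.$$

Its eigenvalues have negative real parts for $0<|k|\le\pi$. Near $k=0$, the symbol divided by $k$ is analytic with distinct eigenvalues. The eigenvalues are therefore $\mp ik-\zeta k^2+O(k^3)$, with analytic projections

$$\mathsf P_\pm+O(k),\qquad \mathsf P_\pm=\frac12\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix}.$$

Split the inverse transform with a smooth cutoff near $k=0$. The outer part decays exponentially in $t$ and faster than any power of $n$. In the inner part, factor out $e^{ik(n\mp t)}$ and rescale $k$ by $\sqrt t$. The remaining amplitude and its first eight derivatives differ from their Gaussian counterparts by $O(t^{-1/2})$ in $L^1$.

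Integrate by parts eight times, and put $\Omega_n(t)=\sum_\pm\big(1+|n\mp t|/\sqrt{1+t}\big)^{-8}$. For $\nu=0,1$ we obtain

$$|\partial^\nu G_n(t)|\le C(1+t)^{-(1+\nu)/2}\,\Omega_n(t),\tag{A.1}$$

$$\Big|\partial^\nu G_n(t)-\sum_\pm\mathsf P_\pm\,\partial_y^\nu\Gamma(n\mp t,t)\Big|\le Ct^{-(2+\nu)/2}\,\Omega_n(t)\qquad(t\ge1).\tag{A.2}$$

By the equation of motion, $\dot G$ obeys the same bound as $\partial G$. Summing (A.1) gives $\|\partial G\|_q\le C(1+t)^{-1+1/(2q)}$. These norm bounds persist after periodization for $t\le3N$.

## Appendix B. Peak of the Burgers wave

This is the classical single-hump solution [9,10]. Let $a=cP/2\zeta$, let $\mathcal N$ be the standard normal distribution function, and put

$$\phi(x)=1+(e^a-1)\mathcal N(x),\qquad H=\phi'/\phi>0 .$$

The function $\Phi=(2\zeta/c)\ln\phi(y/\sqrt{2\zeta\tau})$ solves $\Phi_\tau=\zeta\Phi_{yy}+\frac c2[\Phi_y]_+^2$ with initial value $P\mathbf 1_{y>0}$. Hence

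$$q(y,\tau)=\Phi_y=\sqrt{\frac{2\zeta}{c^2\tau}}\;H\!\left(\frac y{\sqrt{2\zeta\tau}}\right).\tag{B.1}$$

Since $H'=-H(x+H)$, the maximum of $H$ has value $\xi$ at $x=-\xi$, where

$$\frac{\mathcal N'(\xi)}{\xi}-\mathcal N(-\xi)=\frac1{e^a-1}.$$

Integration by parts identifies this with Eq. (3). Thus

$$\max_yq(y,\tau)^2=\frac{2\zeta\,\xi(a)^2}{c^2\tau}.\tag{B.2}$$

The function $e^{x^2/2}\phi$ is the Laplace transform of a positive function, so it is log-convex and $H'\ge-1$. Consequently $a=\int H\,dx\ge\xi^2/2$. Finally, the left side of (3) is asymptotic to $\mathcal N'(\xi)/\xi^3$ for large $\xi$, which gives $\xi(a)^2=2a-3\ln a+O(1)$ as $a\to\infty$.
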